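# A short proof of the existence of infinitesimally invariant measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lee and Trutnau proved that a divergence form operator with a continuous, possibly non-symmetric, Sobolev diffusion matrix and a drift in $L^p_{\rm loc}$, $p>d$, has an infinitesimally invariant measure with a strictly positive density in $W^{1,p}_{\rm loc}$. We give a short proof of the full theorem. It uses no Harnack inequality, maximum principle or $L^p$ theory for variable coefficients. One rescaling argument bounds the logarithmic gradients of smooth approximate solutions in $L^p_{\rm loc}$. This bound gives compactness, regularity and strict positivity together.

## 1. The theorem

Throughout, $d\ge2$, $d<p<\infty$ and $\alpha=1-d/p$. We write $B_r(x)$ for an open ball and $B_r=B_r(0)$. A real matrix $M$, not necessarily symmetric, is *positive definite* if $M\xi\cdot\xi>0$ for all $\xi\neq0$.

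We prove the main existence theorem of Lee and Trutnau [LT, Theorem 3.6], on which the semigroup and the diffusion process of that paper are built.

**Theorem.** *Let $A$ and $C$ be $d\times d$ matrix fields with entries in $W^{1,2}_{\rm loc}(\mathbb R^d)\cap C(\mathbb R^d)$. Suppose that $A$ is symmetric and locally uniformly elliptic, and that $C$ is antisymmetric. Let $H\in L^p_{\rm loc}(\mathbb R^d,\mathbb R^d)$ and*
$$L\varphi=\tfrac12\operatorname{div}\big((A+C)\nabla\varphi\big)+H\cdot\nabla\varphi .$$
*Then there is $\rho\in W^{1,p}_{\rm loc}(\mathbb R^d)\cap C(\mathbb R^d)$, with $\rho(x)>0$ for every $x$, such that*
$$\int_{\mathbb R^d}L\varphi\,\rho\,dx=0\qquad\text{for all }\varphi\in C_0^\infty(\mathbb R^d).$$

Put $M=\frac12(A+C)^T$. This matrix field is continuous and positive definite at every point. For $\rho\in W^{1,p}_{\rm loc}\subset W^{1,2}_{\rm loc}$, integration by parts gives
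$$\int L\varphi\,\rho\,dx=-\int(M\nabla\rho-\rho H)\cdot\nabla\varphi\,dx .$$
So we must find a positive continuous $\rho\in W^{1,p}_{\rm loc}$ satisfying, in the sense of distributions,
$$\operatorname{div}(M\nabla\rho-\rho H)=0\quad\text{in }\mathbb R^d. \tag{1}$$
The Sobolev regularity of $A$ and $C$ is not used again.

### Previous proofs

For $C=0$ and $A\in W^{1,p}_{\rm loc}$, the theorem is due to Bogachev, Röckner and Shaposhnikov [BRS]; see also [BKRS, Theorem 2.4.1]. They solve Dirichlet problems on growing balls, obtain the sign from a maximum principle, and pass to the limit using Harnack's inequality.

The proof in [LT] follows this scheme. Besides the solvability of the Dirichlet problem, it needs:

1. Trudinger's weak maximum principle for rough coefficients [T2].
2. Two lemmas showing that the positive part of a subsolution is a subsolution [LT, Lemmas 3.3 and 3.4].
3. The Harnack inequality of De Giorgi–Nash–Moser theory, with unbounded drift [T1].
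4. The $W^{1,p}$ theory for VMO coefficients and $L^p$ drifts. This rests on [K] and on extending six statements of [BKRS] to non-symmetric matrices [LT, Theorem 3.1 and Remark 3.2].

The later constructions in [LST, Theorem 2.27], [L1, Theorem 3.1] and [L2, Theorem 4.1] keep the scheme based on the maximum principle and Harnack's inequality. That scheme also yields continuous $W^{1,2}$ densities for merely measurable matrices, a different statement which we do not address.

### What is new

The contribution is the proof, which uses none of items 1–4. Items 3 and 4 are both replaced by one estimate for $\nabla\log v$ (Lemma 2), proved from two classical facts about the Laplacian. The estimate involves the drift only through its $L^p$ norm. We may therefore smooth the coefficients and perturb the drift, after which one test function (Lemma 1) replaces items 1 and 2.

The no-flux problem in Lemma 1, and the almost everywhere positivity of its kernel, come from Droniou and Vázquez [DV]. The logarithmic test function is the classical one behind the weak maximum principle. Proving estimates by rescaling and a Liouville theorem is also a well-known method; see Simon [S] and Cirant and Verzini [CV].

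Closest to Lemma 2 is the work of Sirakov and Souplet [SS], who prove a *pointwise* bound on $\nabla\log v$ by rescaling, without Harnack's inequality, for more regular coefficients. No pointwise bound holds here: for any $w\in W^{1,p}_{\rm loc}$, the function $e^w$ solves (1) with $M=I$ and $H=\nabla w$. We use a scale-invariant $L^p$ norm instead.

## 2. Tools

We use the Lax–Milgram theorem, the Fredholm alternative, and basic properties of Sobolev spaces (the chain rule and the theorems of Rellich, Poincaré and Morrey). From elliptic theory we use only three textbook facts. In (E2) and (E3), $Q$ is a **constant** positive definite matrix.

**(E1) Smoothness.** If $M$ and $H$ are smooth and $M$ is positive definite, then every $W^{1,2}$ solution of $\operatorname{div}(M\nabla u-uH)=0$ in an open ball is smooth there [GT, Corollary 8.11].

**(E2) Liouville's theorem.** A positive solution of $\operatorname{div}(Q\nabla u)=0$ on $\mathbb R^d$ is constant.

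**(E3) The Calderón–Zygmund inequality.** If $z\in W^{1,p}(B_2)$, $F\in L^p(B_2,\mathbb R^d)$ and $\operatorname{div}(Q\nabla z)=\operatorname{div}F$, then
$$\|\nabla z\|_{L^p(B_1)}\le c(d,p,Q)\big(\|F\|_{L^p(B_2)}+\|z\|_{L^p(B_2)}\big).$$

The operator $\operatorname{div}(Q\nabla\,\cdot\,)$ depends only on the symmetric part of $Q$, so it is the Laplacian in suitable linear coordinates. To obtain (E3) from its usual form [GT, Theorem 9.9], let $\Gamma$ be the fundamental solution and put $g=\operatorname{div}(\Gamma*(1_{B_2}F))$. Then $\|g\|_{W^{1,p}(B_2)}\le c\|F\|_{L^p(B_2)}$, and the interior gradient bound for harmonic functions applies to $z-g$.

Our sequences will be defined on balls about the origin whose radii tend to infinity. Local boundedness and local convergence refer to each fixed ball, after discarding finitely many terms. We use the following observation twice.

**Compactness.** *Let $v_n>0$ be smooth, with $v_n(0)=1$ and $(\nabla\log v_n)$ bounded in $L^p_{\rm loc}$. Then a subsequence converges, locally uniformly and weakly in $W^{1,p}_{\rm loc}$, to a continuous, strictly positive function on $\mathbb R^d$.*

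Indeed, $\log v_n(0)=0$, so Morrey's inequality bounds $\log v_n$ in $C^{0,\alpha}$ on every ball. By Arzelà–Ascoli, a subsequence converges locally uniformly to a continuous function $w$. Then $v_n\to e^w>0$ locally uniformly, and $\nabla v_n=v_n\nabla\log v_n$ is bounded in $L^p_{\rm loc}$.

## 3. Approximate solutions

**Lemma 1.** *Let $M$ and $H$ be smooth on $\mathbb R^d$, with $M$ positive definite. For every ball $B$ and every $\eta>0$, there are a smooth function $v>0$ and a smooth vector field $b$ on $B$ such that*
$$\operatorname{div}(M\nabla v-vb)=0\ \text{ in }B,\qquad \|b-H\|_{L^p(B)}\le\eta .$$

*Proof.* Define $T:W^{1,2}(B)\to W^{1,2}(B)^*$ by
$$\langle Tu,\varphi\rangle=\int_B(M\nabla u-uH)\cdot\nabla\varphi\,dx .$$
The coercive form $\int_B(M\nabla u\cdot\nabla\varphi+u\varphi)\,dx$ defines an isomorphism between these spaces. By Rellich's theorem, $T$ differs from it by a compact operator. Since $\langle Tu,1\rangle=0$ for all $u$, the operator $T$ is not onto. By the Fredholm alternative, $Tu=0$ for some $u\ne0$. This $u$ is smooth in $B$ by (E1). Changing its sign if necessary, we may assume $u^+\neq0$.

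For $\varepsilon>0$ put $w_\varepsilon=\log(1+u^+/\varepsilon)$. Testing $Tu=0$ with $\varphi=-1/(u^++\varepsilon)\in W^{1,2}(B)$ gives
$$\int_BM\nabla w_\varepsilon\cdot\nabla w_\varepsilon\,dx=\int_B\frac{u^+}{u^++\varepsilon}\,H\cdot\nabla w_\varepsilon\,dx .$$
Hence $\|\nabla w_\varepsilon\|_{L^2(B)}\le\lambda^{-1}\|H\|_{L^2(B)}$, where $\lambda>0$ is an ellipticity constant of $M$ on $\overline B$.

Every $w_\varepsilon$ vanishes on $\{u\le0\}$. If this set had positive measure, Poincaré's inequality would bound $w_\varepsilon$ in $L^2(B)$ uniformly in $\varepsilon$. This is impossible, because $w_\varepsilon\uparrow\infty$ on $\{u>0\}$ as $\varepsilon\downarrow0$. So $u>0$ almost everywhere, and $u\ge0$ everywhere by continuity.

Now take
$$v=u+\varepsilon,\qquad b=\frac{u}{u+\varepsilon}\,H .$$
Then $v>0$ and $M\nabla v-vb=M\nabla u-uH$, so the equation holds. By dominated convergence, $b\to H$ in $L^p(B)$ as $\varepsilon\downarrow0$. $\square$

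## 4. The estimate

**Lemma 2.** *Let $M$ be continuous and positive definite on $\mathbb R^d$. Let $M_n$, $b_n$ and $v_n>0$ be smooth on $B_n$, with*
$$\operatorname{div}(M_n\nabla v_n-v_nb_n)=0 .$$
*If $M_n\to M$ locally uniformly and $(b_n)$ is bounded in $L^p_{\rm loc}$, then $(\nabla\log v_n)$ is bounded in $L^p_{\rm loc}$.*

*Proof.* Suppose instead that $\|\nabla\log v_n\|_{L^p(B_R)}\to\infty$ along a subsequence, for some $R$. We consider only $n>2R$ in this subsequence.

**Step 1: choose a point and a scale.** For $|x|\le2R$ put $\delta(x)=2R-|x|$. For $0\le r\le\delta(x)$ and $0\le t\le1$ define
$$N_n(x,r)=r^\alpha\|\nabla\log v_n\|_{L^p(B_r(x))},\qquad \Phi_n(t)=\max_{|x|\le2R}N_n\big(x,t\delta(x)\big).$$
Since $v_n$ is smooth and positive on $\overline{B_{2R}}$, the function $N_n$ is continuous. It is also nondecreasing in $r$. Thus $\Phi_n$ is continuous and nondecreasing, with $\Phi_n(0)=0$.

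For fixed $t>0$, finitely many balls $B_{tR}(x)$ with $x\in B_R$ cover $B_R$, and their centres satisfy $\delta(x)\ge R$. Hence $\Phi_n(t)\to\infty$. So for large $n$ there is $t_n\in(0,1)$ with $\Phi_n(t_n)=1$, and $t_n\to0$.

Let $x_n$ attain the maximum defining $\Phi_n(t_n)$, and put $r_n=t_n\delta(x_n)$. Then $N_n(x_n,r_n)=1$ and $0<r_n\to0$. If $|x-x_n|\le\delta(x_n)/2$, then $\delta(x)\ge\delta(x_n)/2$, and therefore
$$N_n(x,r_n/2)\le N_n\big(x,t_n\delta(x)\big)\le1. \tag{2}$$
Passing to a subsequence, assume $x_n\to x_*$, and put $Q=M(x_*)$.

**Step 2: rescale.** For $|y|<1/t_n$ the point $x_n+r_ny$ lies in $B_{2R}$. Set
$$u_n(y)=\frac{v_n(x_n+r_ny)}{v_n(x_n)},\qquad \widetilde M_n(y)=M_n(x_n+r_ny),\qquad \tilde b_n(y)=r_nb_n(x_n+r_ny).$$
Then $u_n(0)=1$ and $\operatorname{div}(\widetilde M_n\nabla u_n-u_n\tilde b_n)=0$. Since $M$ is continuous and $M_n\to M$ locally uniformly, $\widetilde M_n\to Q$ locally uniformly. Since $\alpha>0$,
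$$\|\tilde b_n\|_{L^p(B_{1/t_n})}\le r_n^\alpha\|b_n\|_{L^p(B_{2R})}\to0 .$$

A change of variables gives
$$\|\nabla\log u_n\|_{L^p(B_s(y))}=s^{-\alpha}N_n(x_n+r_ny,\,sr_n).$$
Taking $s=1$ and $y=0$, we get
$$\|\nabla\log u_n\|_{L^p(B_1)}=1. \tag{3}$$
Taking $s=1/2$ and using (2), we get
$$\|\nabla\log u_n\|_{L^p(B_{1/2}(y))}\le2\qquad\text{for }|y|\le\frac1{2t_n}. \tag{4}$$

**Step 3: pass to the limit.** By (4), the sequence $(\nabla\log u_n)$ is bounded in $L^p_{\rm loc}$. By the compactness observation, a subsequence of $(u_n)$ converges, locally uniformly and weakly in $W^{1,p}_{\rm loc}$, to a positive function $u$ on $\mathbb R^d$ with $u(0)=1$.

Write the equation for $u_n$ as
$$\operatorname{div}(Q\nabla u_n)=\operatorname{div}F_n,\qquad F_n=(Q-\widetilde M_n)\nabla u_n+u_n\tilde b_n .$$
On each ball, $u_n$ is uniformly bounded and $\nabla u_n$ is bounded in $L^p$. So Step 2 gives $F_n\to0$ in $L^p_{\rm loc}$. Hence $\operatorname{div}(Q\nabla u)=0$ on $\mathbb R^d$, and $u\equiv1$ by (E2).

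Applying (E3) to $z=u_n-1$ now gives
$$\|\nabla u_n\|_{L^p(B_1)}\le c\big(\|F_n\|_{L^p(B_2)}+\|u_n-1\|_{L^p(B_2)}\big)\to0 .$$
Since $u_n\to1$ uniformly on $B_1$, it follows that $\|\nabla\log u_n\|_{L^p(B_1)}\to0$. This contradicts (3). $\square$

## 5. Proof of the theorem

Let $M_n$ and $H_n$ be standard mollifications of $M$ and $H$. Then $M_n$ is positive definite, $M_n\to M$ locally uniformly, and $H_n\to H$ in $L^p_{\rm loc}$.

Apply Lemma 1 to $M_n$ and $H_n$ on $B_n$, with $\eta=1/n$. We obtain smooth $v_n>0$ and $b_n$ such that
$$\operatorname{div}(M_n\nabla v_n-v_nb_n)=0\ \text{ in }B_n,\qquad b_n\to H\ \text{ in }L^p_{\rm loc}.$$
Dividing by a constant, we may assume $v_n(0)=1$.

By Lemma 2, $(\nabla\log v_n)$ is bounded in $L^p_{\rm loc}$. By the compactness observation, a subsequence of $(v_n)$ converges, locally uniformly and weakly in $W^{1,p}_{\rm loc}$, to a continuous and strictly positive $\rho\in W^{1,p}_{\rm loc}(\mathbb R^d)$. Along this subsequence, for every $\varphi\in C_0^\infty(\mathbb R^d)$,
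$$\int(M\nabla\rho-\rho H)\cdot\nabla\varphi\,dx=\lim_{n\to\infty}\int(M_n\nabla v_n-v_nb_n)\cdot\nabla\varphi\,dx=0 .$$
This is (1), and the theorem is proved. $\square$
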